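\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ke}{\mathcal{K}^n_e}

\begin{document}

\begin{center}
{\Large\bf Sharp Matrix Mahler Inequalities via Reflections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
{\bf Abstract.} The matrix inertia Mahler conjecture is proved for all origin-symmetric convex bodies whose hyperplanes of symmetry have only the origin in common. Within this class, equality in a single direction is shown to characterize Hanner polytopes. The proof rests on an inequality for the moments of one-dimensional projections, which is sharp for integer orders and sharp up to the factor $0.885$ for all other orders. It is also shown that the conjecture extends neither to moments of order $p>2$ nor, with simplices as extremizers, to non-symmetric bodies. For general origin-symmetric bodies the conjecture remains open.
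\end{quote}

\section{Introduction}

A convex body and its polar cannot both be small. The best known precise form of this principle is the inequality
\begin{equation}\label{mahler}
|K||K^\circ|\geq \frac{4^n}{n!}
\end{equation}
for $K\in\Ke$, the class of origin-symmetric convex bodies in $\R^n$. It was conjectured by Mahler \cite{Ma}, who settled the planar case. Saint-Raymond \cite{SR} proved it for unconditional bodies, and Iriyeh and Shibata \cite{IS} proved it for $n=3$. A proof in all dimensions was given in the recent preprint \cite{OA}, together with the fact that the Hanner polytopes are the only minimizers (see Section 2).

A refinement of (\ref{mahler}) which takes directions into account was proposed in \cite{In}. It concerns the \emph{inertia matrix}
\[ M(K)=\int_K x\otimes x\,dx .\]
Throughout, let $n\geq2$ and, for $p>-1$, put
\[ c_{n,p}=\frac{4^n\,\Gamma(p+1)}{(p+1)\,\Gamma(n+p+1)}. \]
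In this normalization, the \emph{matrix inertia Mahler conjecture} states that
\begin{equation}\label{conj}
M(K^\circ)\geq c_{n,2}\,M(K)^{-1},\qquad K\in\Ke,
\end{equation}
in the sense of quadratic forms. Equivalently, for all $u,v\in\R^n$,
\begin{equation}\label{dir}
\int_K (x\cdot u)^2\,dx\int_{K^\circ}(y\cdot v)^2\,dy\geq c_{n,2}\,(u\cdot v)^2 .
\end{equation}
In \cite{In}, the conjecture was confirmed for planar and for unconditional bodies, and it was shown to imply (\ref{mahler}) by raising the dimension. Problem 11.1 of that paper asks whether a body which satisfies (\ref{conj}) with equality in just one direction must be a Hanner polytope.

This leads to two questions:
\begin{itemize}
\item To what extent does (\ref{mahler}), in turn, imply (\ref{conj})?
\item Does the conjecture persist for higher moments, or without central symmetry?
\end{itemize}

We give a partial answer to the first question and a negative answer to the second. We do \emph{not} prove (\ref{conj}) for all $K\in\Ke$.

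\medskip

\noindent{\bf Definition} \emph{A reflection of $K$ is a linear map $\varrho x=x-2(x\cdot u)v$, where $u\cdot v=1$, such that $\varrho K=K$. We say that $K$ has many reflections if the fixed hyperplanes $u^\perp$ of its reflections have only the origin in common.}

\medskip

The volume product of such bodies was studied by Barthe and Fradelizi \cite{BF}. Besides the unconditional bodies, this class contains every body invariant under a finite reflection group without non-zero fixed vectors. Examples are the regular polytopes, the Voronoi cells of root lattices, and the difference body of a simplex. Our main result is the following.

\begin{satz}\label{main}
If $K\in\Ke$ has many reflections, then
\[ M(K^\circ)\geq c_{n,2}\,M(K)^{-1}. \]
If $K$ is a Hanner polytope, then the two matrices coincide. Otherwise, their difference is positive definite.
\end{satz}

Thus, both (\ref{conj}) and Problem 11.1 of \cite{In} are settled for this class. Taking determinants and traces shows that these bodies satisfy
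\[ \det M(K)\det M(K^\circ)\geq c_{n,2}^{\,n}\qquad\mbox{and}\qquad \int_K\int_{K^\circ}(x\cdot y)^2\,dy\,dx\geq n\,c_{n,2}, \]
with equality precisely for Hanner polytopes.

Theorem \ref{main} follows from a moment inequality which needs only one reflection. We write $\{p\}\in[0,1)$ for the fractional part of $p$.

\begin{satz}\label{moment}
Suppose that $\varrho x=x-2(x\cdot u)v$ is a reflection of $K\in\Ke$. If $p>-1$, then
\begin{equation}\label{mom}
\int_K|x\cdot u|^p\,dx\int_{K^\circ}|y\cdot v|^p\,dy\geq \Gamma(1+\{p\})\,c_{n,p}.
\end{equation}
For integer $p$, the inequality is sharp and equality implies that $K$ is a Hanner polytope.
\end{satz}

For every $p>-1$, the left-hand side of (\ref{mom}) equals $c_{n,p}$ when $K=[-1,1]^n$ and $u=v=e_n$. Since $\Gamma>0.885$ on $[1,2]$, the constant in (\ref{mom}) is always optimal up to this factor.

Inequality (\ref{mom}) with the constant $c_{n,p}$ is a geometric form of the Mahler conjecture for even $s$-concave functions, $s=1/(p+1)$. That conjecture was studied, and proved in the unconditional case, by Fradelizi, Gozlan, Sadeghi, and Zugmeyer \cite{FGSZ}. Passing from such functions to bodies of higher dimension when $1/s$ is an integer is a known device (see \cite{AKM,FGSZ}), and we claim no novelty for the resulting reduction to (\ref{mahler}). What we add is its application to (\ref{conj}), the rigidity statement, and the dimension-free bound for non-integer $p$.

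Our last theorem answers the second question. If $\Delta_n$ is an $n$-simplex with centroid at the origin, then
\begin{equation}\label{simplex}
M(\Delta_n)M(\Delta_n^\circ)=d_n\,\mathrm{Id},\qquad d_n=\frac{(n+1)^{n+1}}{(n!)^2(n+2)^2},
\end{equation}
so $d_n$ is the natural candidate for the constant in a non-symmetric version of (\ref{conj}).

\begin{satz}\label{limits}
\begin{enumerate}
\item[(a)] If $p>2$ and $n$ is sufficiently large, then the cube $K=[-1,1]^n$ and the unit vector $u=n^{-1/2}(1,\ldots,1)$ satisfy
\[ \int_K|x\cdot u|^p\,dx\int_{K^\circ}|y\cdot u|^p\,dy<c_{n,p}. \]
\item[(b)] If $n\geq25$, then there is a polytope $P\subseteq\R^n$ with many reflections, such that $P$ and $P^\circ$ have their centroids at the origin and $M(P^\circ)\geq d_nM(P)^{-1}$ fails.
\end{enumerate}
\end{satz}

\section{Background material}

In this section we fix notation and state the three results on which our proofs depend. A general reference is Schneider's book \cite{Sch}.

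A convex body is a compact convex set with non-empty interior, and $|K|$ denotes its volume in the appropriate dimension. If $K$ contains the origin in its interior, we write $\|\cdot\|_K$ for its Minkowski functional, $h(K,y)=\max_{x\in K}x\cdot y$ for its support function, and $K^\circ=\{y:h(K,y)\leq1\}$ for its polar body. For $A\in\mathrm{GL}(n)$,
\begin{equation}\label{cov}
(AK)^\circ=A^{-\mathrm T}K^\circ\qquad\mbox{and}\qquad M(AK)=|\det A|\,AM(K)A^{\mathrm T}.
\end{equation}
The matrix $M(K)M(K^\circ)$ is similar to $M(K)^{1/2}M(K^\circ)M(K)^{1/2}$. By (\ref{cov}), its eigenvalues do not change when $K$ is replaced by $AK$. Inequality (\ref{conj}) says that all of them are at least $c_{n,2}$. Its equivalence with (\ref{dir}) follows from
\[ \max_{u\neq0}\frac{(u\cdot v)^2}{u\cdot M(K)u}=v\cdot M(K)^{-1}v. \]

A \emph{standard Hanner polytope} is built from the segments $[-e_i,e_i]$ by repeatedly forming Cartesian products or convex hulls of polytopes lying in coordinate subspaces with disjoint index sets. A \emph{Hanner polytope} is the image of a standard one under an invertible linear map.

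\begin{theorem}[\cite{OA}]\label{thmMahler}
If $N\geq1$ and $L\in\mathcal K^N_e$, then $|L||L^\circ|\geq4^N/N!$, with equality if and only if $L$ is a Hanner polytope.
\end{theorem}

The next characterization is due to Hanner and to Hansen and Lima.

\begin{theorem}[\cite{Ha,HL}]\label{thmHL}
A body $L\in\mathcal K^N_e$ is a Hanner polytope if and only if any three pairwise intersecting sets of the form $x_i+r_iL$, where $x_i\in\R^N$ and $r_i>0$, have a common point.
\end{theorem}

For non-integer moments we use Borell's reverse Lyapunov inequality. Put
\[ B_d(\alpha)=(\alpha+1)(\alpha+2)\cdots(\alpha+d). \]

\begin{theorem}[\cite{Bo}]\label{thmBorell}
If $\theta$ is bounded, positive, and concave on the interior of a convex body $L\subseteq\R^d$, then
\[ \alpha\mapsto B_d(\alpha)\int_L\theta(z)^\alpha\,dz \]
is log-concave on $[0,\infty)$.
\end{theorem}

\section{Auxiliary results}

We first express the moments in (\ref{mom}) as volumes of a pair of polar bodies in a higher dimension. Then we relate reflections to eigenvectors of inertia matrices.

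Write $\R^n=\R^{n-1}\times\R$ and suppose that $K\in\Ke$ is invariant under $(z,r)\mapsto(z,-r)$. Then so is $K^\circ$. The section $L=K\cap e_n^\perp$ coincides with the orthogonal projection of $K$ onto $e_n^\perp$, and hence $K^\circ\cap e_n^\perp$ is the polar $L^\circ$ of $L$ in $\R^{n-1}$. Consequently,
\[ K=\{(z,r):z\in L,\ |r|\leq\theta(z)\},\qquad K^\circ=\{(w,s):w\in L^\circ,\ |s|\leq\theta_*(w)\}, \]
where $\theta$ and $\theta_*$ are bounded concave functions, positive on the interiors of $L$ and $L^\circ$, respectively. For $\alpha\geq0$, let
\[ F(\alpha)=\int_L\theta(z)^\alpha\,dz\int_{L^\circ}\theta_*(w)^\alpha\,dw. \]
By Fubini's theorem, for $p>-1$,
\begin{equation}\label{fub}
\int_K|x_n|^p\,dx\int_{K^\circ}|y_n|^p\,dy=\frac{4}{(p+1)^2}\,F(p+1).
\end{equation}
For an integer $m\geq1$, define
\[ K_m=\{(z,t)\in\R^{n-1}\times\R^m:(z,\|t\|_\infty)\in K\}. \]

\begin{lem}\label{lift}
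The set $K_m$ is an origin-symmetric convex body and
\[ |K_m||K_m^\circ|=\frac{4^m}{m!}\,F(m). \]
\end{lem}

\noindent{\it Proof.} For fixed $z$, the function $r\mapsto\|(z,r)\|_K$ is even and convex, and therefore non-decreasing on $[0,\infty)$. Thus, $(z,t)\mapsto\|(z,\|t\|_\infty)\|_K$ is a norm, whose unit ball is $K_m$. Moreover,
\[ h(K_m,(w,s))=\max\{z\cdot w+r\|s\|_1:(z,r)\in K,\ r\geq0\}=h(K,(w,\|s\|_1)), \]
where the condition $r\geq0$ can be dropped by the symmetry of $K$. Hence,
\[ K_m^\circ=\{(w,s):w\in L^\circ,\ \|s\|_1\leq\theta_*(w)\}. \]
The fiber of $K_m$ over $z\in L$ has volume $2^m\theta(z)^m$, and that of $K_m^\circ$ over $w\in L^\circ$ has volume $2^m\theta_*(w)^m/m!$. Integration yields the claim. \hfill$\blacksquare$

\begin{lem}\label{hanner}
If $K_m$ is a Hanner polytope, then so is $K$. If $K$ is a standard Hanner polytope, then so is $K_m$.
\end{lem}

\noindent{\it Proof.} Identify $\R^n$ with the subspace $\{t_2=\cdots=t_m=0\}$ and let $\pi$ be the orthogonal projection onto it. Then $K\subseteq K_m$ and $\pi K_m=K$.

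Suppose that $K_m$ is a Hanner polytope and that the sets $x_i+r_iK$, $i=1,2,3$, with $x_i\in\R^n$, intersect pairwise. Then so do the sets $x_i+r_iK_m$, which therefore have a common point $q$ by Theorem \ref{thmHL}. Since $\pi q\in x_i+r_iK$ for each $i$, the same theorem shows that $K$ is a Hanner polytope.

The norm of a standard Hanner polytope is formed from $|x_1|,\ldots,|x_n|$ by sums and maxima, with each variable occurring once. Replacing $|x_n|$ by $\max\{|t_1|,\ldots,|t_m|\}$ gives an expression of the same kind, and this is the norm of $K_m$. \hfill$\blacksquare$

\medskip

The following lemma does not require central symmetry.

\begin{lem}\label{eigen}
Let $K$ be a convex body containing the origin in its interior and let $\varrho x=x-2(x\cdot u)v$ be a reflection of $K$. Then
\[ M(K)u=av\qquad\mbox{and}\qquad M(K^\circ)v=bu, \]
where $a=\int_K(x\cdot u)^2dx$ and $b=\int_{K^\circ}(y\cdot v)^2dy$. In particular, $v$ is an eigenvector of $M(K)M(K^\circ)$ with eigenvalue $ab$.
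\end{lem}

\noindent{\it Proof.} We have $\varrho^2=\mathrm{Id}$ and $\varrho^{\mathrm T}y=y-2(y\cdot v)u$. By (\ref{cov}), $\varrho M(K)=M(K)\varrho^{\mathrm T}$. Since $\varrho^{\mathrm T}u=-u$, the vector $M(K)u$ lies in the $(-1)$-eigenspace of $\varrho$, which is spanned by $v$. The scalar product with $u$ shows that the coefficient is $a$. The second identity follows in the same way, because $\varrho^{\mathrm T}$ is a reflection of $K^\circ$. \hfill$\blacksquare$

\section{Proofs of the main results}

We begin with the moment inequality.

\medskip

\noindent{\it Proof of Theorem \ref{moment}.} Choose $A\in\mathrm{GL}(n)$ with $Av=e_n$ and $A(u^\perp)=e_n^\perp$. Then $A^{-\mathrm T}u=e_n$, and the left-hand side of (\ref{mom}) is unchanged when $(K,u,v)$ is replaced by $(AK,e_n,e_n)$. We may therefore assume that we are in the setting of Section 3. Put $d=n-1$ and $\alpha=p+1$. Since
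\[ c_{n,p}=\frac{4}{\alpha^2}\cdot\frac{4^d}{B_d(\alpha)}, \]
it follows from (\ref{fub}) that (\ref{mom}) is equivalent to
\begin{equation}\label{goal}
B_d(\alpha)F(\alpha)\geq\Gamma(1+\{\alpha\})\,4^d.
\end{equation}

First, let $\alpha=m\geq1$ be an integer. By Lemma \ref{lift} and Theorem \ref{thmMahler} in dimension $d+m$,
\begin{equation}\label{integer}
B_d(m)F(m)=\frac{(d+m)!}{4^m}\,|K_m||K_m^\circ|\geq4^d.
\end{equation}
Equality holds if and only if $K_m$ is a Hanner polytope. By Lemma \ref{hanner}, this forces $K$ to be a Hanner polytope, and it occurs for every standard one. Since $F(0)=|L||L^\circ|$, Theorem \ref{thmMahler} also gives $B_d(0)F(0)\geq4^d$.

Now let $\alpha=m+\lambda$, where $m\geq0$ is an integer and $0<\lambda<1$. Applying Theorem \ref{thmBorell} to $\theta$ and to $\theta_*$ shows that $B_d^2F$ is log-concave. Hence, by the integer case,
\[ B_d(\alpha)^2F(\alpha)\geq4^d\,B_d(m)^{1-\lambda}B_d(m+1)^\lambda, \]
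that is,
\[ B_d(\alpha)F(\alpha)\geq4^d\prod_{j=m+1}^{m+d}\frac{(1+1/j)^\lambda}{1+\lambda/j}. \]
By Bernoulli's inequality, the quotient on the right is at most $1$ for every $j\geq1$. The product is therefore bounded from below by
\[ \prod_{j=1}^\infty\frac{(1+1/j)^\lambda}{1+\lambda/j}=\Gamma(1+\lambda), \]
which is Euler's product formula. This proves (\ref{goal}). \hfill$\blacksquare$

\medskip

\noindent{\it Proof of Theorem \ref{main}.} Since $K$ has many reflections, we can choose reflections $\varrho_jx=x-2(x\cdot u_j)v_j$, $1\leq j\leq n$, such that $u_1,\ldots,u_n$ form a basis of $\R^n$. By Lemma \ref{eigen}, each $v_j$ is a positive multiple of $M(K)u_j$. Hence, $v_1,\ldots,v_n$ is a basis of eigenvectors of $M(K)M(K^\circ)$, with eigenvalues
\[ \lambda_j=\int_K(x\cdot u_j)^2\,dx\int_{K^\circ}(y\cdot v_j)^2\,dy. \]
Theorem \ref{moment} with $p=2$ yields $\lambda_j\geq c_{n,2}$ for all $j$, which is the desired inequality. If $K$ is not a Hanner polytope, then all these inequalities are strict, and so $M(K^\circ)-c_{n,2}M(K)^{-1}$ is positive definite.

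If $K$ is a Hanner polytope, then, by (\ref{cov}), we may assume that it is a standard one and take $u_j=v_j=e_j$. By Lemma \ref{hanner}, equality holds in (\ref{integer}) with $m=3$ for each coordinate direction. Thus, $M(K)M(K^\circ)=c_{n,2}\,\mathrm{Id}$. \hfill$\blacksquare$

\medskip

The same argument shows that if the normals $u$ of the reflections of $K\in\Ke$ span a subspace of dimension $k$, then at least $k$ eigenvalues of $M(K)M(K^\circ)$ are bounded from below by $c_{n,2}$.

\medskip

\noindent{\it Proof of Theorem \ref{limits}.} (a) Let $X_1,X_2,\ldots$ be independent and uniformly distributed on $[-1,1]$, and let $Y_1,Y_2,\ldots$ be independent with density $\frac12e^{-|t|}$. Denote by $S_n$ and $T_n$ the sums of their first $n$ terms divided by $\sqrt n$. Since $K^\circ$ is the unit ball of $\|\cdot\|_1$, integration in polar coordinates gives
\[ \int_K|x\cdot u|^p\,dx=2^n\,\mathbb E|S_n|^p,\qquad \int_{K^\circ}|y\cdot u|^p\,dy=\frac{2^n\,\mathbb E|T_n|^p}{\Gamma(n+p+1)}. \]
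The variances of $S_n$ and $T_n$ are $1/3$ and $2$, and each of their moments is bounded in $n$. Let $G$ be a standard Gaussian variable. By the central limit theorem, the product of the two integrals divided by $c_{n,p}$ converges to
\[ R(p)=\Big(\frac23\Big)^{p/2}\,\frac{(p+1)\,(\mathbb E|G|^p)^2}{\Gamma(p+1)}
=\Big(\frac23\Big)^{p/2}\,\frac{2\,\Gamma\big(\frac{p+3}2\big)}{\sqrt\pi\,\Gamma\big(\frac{p+2}2\big)}. \]
Here we used $\mathbb E|G|^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$ and the duplication formula. Since $(\log\Gamma)''$ is strictly decreasing, $\log R$ is strictly concave. As $R(0)=R(2)=1$, we conclude that $R(p)<1$ for $p>2$.

\smallskip

(b) We first verify (\ref{simplex}). By (\ref{cov}), we may assume that $\Delta_n$ is regular with unit vectors as vertices. Then $\Delta_n^\circ=-n\Delta_n$ and
\[ M(\Delta_n)=\frac{|\Delta_n|}{n(n+2)}\,\mathrm{Id},\qquad M(\Delta_n^\circ)=\frac{n|\Delta_n^\circ|}{n+2}\,\mathrm{Id}. \]
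Together with $|\Delta_n||\Delta_n^\circ|=(n+1)^{n+1}/(n!)^2$, this gives (\ref{simplex}).

Now let $P=\Delta_{n-1}\times[-1,1]$, so that $P^\circ=\mathrm{conv}\{\Delta_{n-1}^\circ,\pm e_n\}$. The symmetry group of $P$ is generated by reflections and fixes only the origin. Hence, $P$ has many reflections and both centroids are at the origin. Furthermore,
\[ \int_Px_n^2\,dx=\frac23\,|\Delta_{n-1}|,\qquad \int_{P^\circ}y_n^2\,dy=\frac{4\,(n-1)!}{(n+2)!}\,|\Delta_{n-1}^\circ|. \]
By Lemma \ref{eigen}, the product $\mu$ of these two numbers is an eigenvalue of $M(P)M(P^\circ)$. Using $(1+1/n)^{n+1/2}>e$ and $\sqrt{n/(n+1)}\leq1-\frac1{2(n+1)}$, we obtain
\[ \frac{\mu}{d_n}=\frac83\,\frac{n^{n+1}(n+2)}{(n+1)^{n+2}}
<\frac8{3e}\,\frac{n+2}{n+1}\sqrt{\frac n{n+1}}
<\frac8{3e}\Big(1+\frac1{2(n+1)}\Big). \]
For $n\geq25$, the right-hand side is less than $1$, because $3e/8>1.0193>53/52$. \hfill$\blacksquare$

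\medskip

We close with what can be said in the absence of reflections. A classical estimate for second moments (cf.\ \cite{MP}) confines possible counterexamples to (\ref{conj}) to bodies whose volume product is within a polynomial factor of the minimum.

\begin{prop}
If $K\in\Ke$, then
\[ M(K^\circ)\geq\frac{4\,|K||K^\circ|}{(n+1)^2(n+2)^2}\,M(K)^{-1}. \]
In particular, (\ref{conj}) always holds up to the factor $\frac16(n+1)(n+2)$, and it holds as stated whenever $|K||K^\circ|\geq\frac16(n+1)(n+2)\,4^n/n!$.
\end{prop}

\noindent{\it Proof.} For a unit vector $u$, let $h=h(K,u)$ and let $A(t)$ be the $(n-1)$-dimensional volume of $K\cap(tu+u^\perp)$. By Brunn's theorem, $A^{1/(n-1)}$ is even and concave on $[-h,h]$. Hence, $A(t)/(h-t)^{n-1}$ is non-decreasing on $[0,h)$, and Chebyshev's integral inequality gives
\[ \frac1{|K|}\int_K(x\cdot u)^2\,dx\geq\frac{\int_0^ht^2(h-t)^{n-1}\,dt}{\int_0^h(h-t)^{n-1}\,dt}=\frac{2\,h(K,u)^2}{(n+1)(n+2)}. \]
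Multiplying this by the corresponding inequality for $K^\circ$ and $v$, and using $h(K,u)h(K^\circ,v)\geq|u\cdot v|$, proves the first assertion. The others follow from Theorem \ref{thmMahler} and the value of $c_{n,2}$. \hfill$\blacksquare$

\medskip

Two problems are left open. The first is (\ref{conj}) for the bodies not covered by Theorem \ref{main} or by the last proposition. Here, Theorem \ref{limits} (a) shows that a proof cannot treat all moments alike, as the proof of Theorem \ref{moment} does. The second is whether the factor $\Gamma(1+\{p\})$ in (\ref{mom}) can be removed.

\end{document}
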